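\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\go}{G^{(0)}}
\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\indgug}{\Ind_{G(u)}^{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A Short Proof of the Effros-Hahn Conjecture]{A Short Proof of the
Generalized Effros-Hahn Conjecture for Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionescu and Williams proved that every primitive ideal in the \cs-algebra of
a second countable amenable locally compact Hausdorff groupoid is induced
from a stability group. We derive their theorem directly from the
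disintegration theorem. The two weak containments involved both follow from
the symmetry of the operator that integrates over stability groups, and the
inducing ideal is found by Baire category. Neither local cross sections nor
an ideal center decomposition is needed.
\end{abstract}


\maketitle

\section{Introduction}

A primitive ideal of a groupoid \cs-algebra $\cs(G)$ is \emph{induced} if it
has the form $\indgug J$, where $G(u)$ is the stability group at a unit $u$
and $J$ is a primitive ideal of $\cs(G(u))$. Whether amenability forces all
primitive ideals to be induced is a question that goes back, for
transformation groups, to Effros and Hahn \cite{EH}. For crossed products by
groups it was settled by Sauvageot \cite{Sau77,Sau79} and by Gootman and
Rosenberg \cite{GR}. Renault carried their weak containment theorems over to
groupoids \cite{Ren91}, and Ionescu and Williams then obtained the full
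statement for groupoid \cs-algebras \cite{IW}.

The argument in \cite{IW} passes through the \cs-algebra of the bundle of all
closed subgroups of $G$ and its crossed product by $G$. It rests on four
substantial earlier results. Three are Renault's: an equivariant form of
Effros's ideal center decomposition, a weak containment theorem proved by
means of local cross sections, and its converse in the amenable case
\cite[Theorems~2.2, 3.3 and~3.6]{Ren91}. The fourth says that induction from
a stability group preserves irreducibility \cite{IWirr}. We know of no other
proof in this generality, and recent work still appeals to \cite{IW} even for
\'etale groupoids \cite{CN26}. There are more direct approaches to related
statements. Christensen and Neshveyev show that, for \'etale $G$, each proper
ideal is \emph{contained} in an induced primitive ideal \cite{CN24}.
Steinberg shows that each primitive ideal of the algebra of an ample groupoid
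is the kernel of an induced representation, not necessarily an irreducible
one \cite{St}.

The purpose of this note is to prove the Ionescu-Williams theorem without any
of those four results and without the auxiliary algebras. We keep Sauvageot's
plan, which is to restrict a representation to the stability groups and to
induce back. There are two main changes. Local cross sections are replaced by
a ratio limit lemma, whose proof is essentially the textbook proof that Haar
measure is unique. The ideal center decomposition is replaced by a category
argument in the primitive ideal space of a single stability group.

Section~\ref{sec:main} contains the statement, the standard facts that we
use, and an outline with attributions. The proof is in
Section~\ref{sec:proof}. Throughout, $G$ is a second countable locally
compact Hausdorff groupoid with a Haar system $\{\lambda^{u}\}_{u\in\go}$.
Hilbert spaces are separable, inner products $(\cdot\mid\cdot)$ are linear in
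the first variable, and ideals are closed and two-sided.

\section{The Main Result}
\label{sec:main}

We write $G^{u}=r^{-1}(u)$, $G_{u}=s^{-1}(u)$, $G(u)=G^{u}\cap G_{u}$ and
$G|_{C}=r^{-1}(C)\cap s^{-1}(C)$. The image of $\lambda^{u}$ under inversion
is $\lambda_{u}$. As in \cite[p.~92]{Ren80} and \cite{IW}, we call $G$
\emph{amenable} when there are a constant $B$ and a net $\{\varphi_{i}\}$ in
$C_{c}(G)$ with
\begin{equation}\label{eq:amen}
\sup_{i,u}\int|\varphi_{i}|^{2}\,d\lambda^{u}\le B
\quad\text{and}\quad
\varphi_{i}*\varphi_{i}^{*}\to1\ \text{uniformly on compact sets.}
\end{equation}

\begin{thm}[Ionescu-Williams]\label{thm:main}
Let $G$ be an amenable second countable locally compact Hausdorff groupoid
with a Haar system. For each $K\in\Prim\cs(G)$ there are $u\in\go$ and
$J\in\Prim\cs(G(u))$ such that
\[
K=\indgug J.
\]
\end{thm}

We use the following background facts. None of them involves amenability.

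\smallskip\noindent\emph{Haar measures.} One can choose left Haar measures
$\beta^{u}$ on the groups $G(u)$ so that $u\mapsto\beta^{u}(f)$ is Borel for
each $f\in C_{c}(G)$ \cite[Corollary~1.4 and Lemma~1.5]{Ren91}. This
preliminary fact is the only result we take from \cite{Ren91}. The modular
function $\Delta_{u}$ of $G(u)$ is the unique continuous positive function
such that
\begin{equation}\label{eq:mod}
\int f(t)\,d\beta^{u}(t)=\int f(t^{-1})\Delta_{u}(t)^{-1}\,d\beta^{u}(t)
\quad\text{for all $f\in C_{c}(G(u))$.}
\end{equation}

\smallskip\noindent\emph{Disintegration.} A probability measure $\mu$ on
$\go$ is quasi-invariant if $\nu=\int\lambda^{u}\,d\mu(u)$ is equivalent to
$\nu^{-1}=\int\lambda_{u}\,d\mu(u)$. In that case $\Delta=d\nu/d\nu^{-1}$ can
be chosen to be a Borel homomorphism $G\to(0,\infty)$. A Borel homomorphism
$V$ from $G$ to the unitary group of a Hilbert space $\HH$ then has an
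\emph{integrated form}, the representation of $\cs(G)$ on
$L^{2}(\go,\mu;\HH)$ given by
\begin{equation}\label{eq:int}
R(f)h(u)=\int f(\gamma)V_{\gamma}h(s(\gamma))\Delta(\gamma)^{-1/2}
\,d\lambda^{u}(\gamma)\qquad(f\in C_{c}(G)).
\end{equation}
The resulting $\nu$-integral for $(R(f)h\mid h')$ converges absolutely.
Renault's disintegration theorem says that every nondegenerate representation
of $\cs(G)$ is equivalent to one of this form, provided that $\HH$ is allowed
to be a Borel Hilbert bundle over $\go$. See \cite[Proposition~4.2]{Ren87}
and \cite[\S7]{MW} for all of this. For irreducible $R$ a constant bundle is
enough. Indeed, the level sets of the dimension function are invariant, so
they give projections commuting with $R$, and one of them is conull. We
trivialize the bundle over that set and put $V=1$ over its complement.

\smallskip\noindent\emph{Induction.} We recall the definitions from
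\cite[\S2]{IWirr}, where $G(u)$ is regarded as a groupoid. The space
$C_{c}(G_{u})$ completes to a right Hilbert $\cs(G(u))$-module $X_{u}$ with
\[
\langle\psi,\varphi\rangle_{u}(t)=\psi^{*}*\varphi(t)
=\int\overline{\psi(\gamma)}\varphi(\gamma t)\,d\lambda_{u}(\gamma),
\]
and convolution extends to an action of $\cs(G)$ on $X_{u}$ by adjointable
operators. If $\rho$ represents $\cs(G(u))$ on $\HH$, then $\pi=\indgug\rho$
acts on $X_{u}\otimes_{\rho}\HH$, and
\begin{equation}\label{eq:ind}
\bigl(\pi(z)(\varphi\otimes\xi)\mid\psi\otimes\zeta\bigr)
=\bigl(\rho(\langle\psi,z\varphi\rangle_{u})\xi\mid\zeta\bigr)
\qquad(z\in\cs(G)).
\end{equation}
By definition $\indgug(\ker\rho)=\ker\pi$. For an ideal $I$ of $\cs(G)$, put
\[
I_{u}=\overline{\operatorname{span}}\,
\{\,\langle\psi,z\varphi\rangle_{u}:z\in I,\ \varphi,\psi\in X_{u}\,\}.
\]
This is an ideal of $\cs(G(u))$, and \eqref{eq:ind} shows that for every
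ideal $J$ of $\cs(G(u))$,
\begin{equation}\label{eq:adj}
I\subset\indgug J\iff I_{u}\subset J.
\end{equation}
In particular, $\indgug$ preserves inclusions.

\smallskip\noindent\emph{Category.} The primitive ideal space of a separable
\cs-algebra is a second countable Baire space
\cite[3.3.4 and 3.4.13]{Dix}.

\medskip
Here is the plan. Write $K=\ker R$, with $R$ irreducible and of the form
\eqref{eq:int}. Let $\rho_{u}$ be the restriction of $V$ to $G(u)$, and let
$\pi_{u}=\indgug\rho_{u}$. In Section~\ref{sec:res} we show that, for almost
every $u$, the normalized restrictions of $\nu$ to $G|_{U}$ converge to
$\beta^{u}$ as $U$ shrinks to $u$ inside a suitable compact set. It follows
that $K\subset\ker\pi_{u}$. In Section~\ref{sec:ind} we use amenability to
show that an element annihilated by almost every $\pi_{u}$ lies in $K$.
Irreducibility then forces $\rho_{u}$ to be nondegenerate on $I_{u}$, for
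almost every $u$, whenever $I\not\subset K$. Only countably many ideals $I$
need to be tested, so Baire's theorem produces $J$.

Several ingredients are borrowed. The two containments are versions of
\cite[Theorems~3.3 and~3.6]{Ren91}. Obtaining the first by cutting down to
small sets on which the stability groups vary continuously is the idea of
\cite{GR,Ren91}, and obtaining the second from almost invariant vectors is
that of \cite{Sau77,Sau79,Ren91}. Lemma~\ref{lem:sym} is closely related to
the decomposition of a Haar system over the orbit equivalence relation in
\cite[\S1]{Ren91}. Lemma~\ref{lem:lusin} is an automatic continuity statement
of the kind studied by Ramsay \cite{Ram}, and we prove it by the classical
smoothing argument for measurable group representations. The ideals $I_{u}$
play the role of the isotropy fibers of \cite{CN24}. The last step is modeled
on Dixmier's proof that prime ideals of separable \cs-algebras are primitive.

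\section{The Proof of the Main Theorem}
\label{sec:proof}

Fix $K\in\Prim\cs(G)$ and an irreducible representation $R$ with kernel $K$,
given by $(\mu,\HH,V)$ as in \eqref{eq:int}. For $u\in\go$, define
\[
\rho_{u}(f)=\int f(t)V_{t}\,\Delta_{u}(t)^{-1/2}\,d\beta^{u}(t)
\quad(f\in C_{c}(G(u))),\qquad\pi_{u}=\indgug\rho_{u}.
\]
We regard elements of $C_{c}(G_{u})\odot\HH$ as $\HH$-valued functions on
$G_{u}$. Then $\pi_{u}(f)F=f*F$ for $f\in C_{c}(G)$, and the inner product is
\begin{equation}\label{eq:ip}
(F\mid E)_{u}=\iint\bigl(V_{t}F(\gamma t)\mid E(\gamma)\bigr)
\Delta_{u}(t)^{-1/2}\,d\beta^{u}(t)\,d\lambda_{u}(\gamma).
\end{equation}

Our main tool is the operator
\[
Pa(\gamma)=\int a(\gamma t)\,d\beta^{s(\gamma)}(t),
\]
defined for $a\in C_{c}(G)$ and for nonnegative Borel functions $a$ on $G$ or
on a fibre $G^{x}$. The function $Pa$ is Borel, and $Pa(\gamma)$ depends only
on $(r(\gamma),s(\gamma))$. Moreover, $P$ commutes with left translations and
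with multiplication by functions that depend only on $(r(\gamma),s(\gamma))$.

\begin{lemma}\label{lem:sym}
For every $x\in\go$ and all Borel functions $a,b\ge0$ on $G^{x}$,
\[
\int a\,Pb\,d\lambda^{x}=\int b\,Pa\,d\lambda^{x}.
\]
\end{lemma}

\begin{proof}
By uniqueness of Haar measure, $t\mapsto\gamma t\gamma^{-1}$ carries
$\beta^{s(\gamma)}$ to $\omega(\gamma)\beta^{r(\gamma)}$ for some
$\omega(\gamma)>0$. The function $\omega$ is Borel on $G^{x}$, and for
$\gamma\in G^{x}$ we have
\[
Pb(\gamma)=\omega(\gamma)\int b(t\gamma)\,d\beta^{x}(t)
\quad\text{and}\quad
\omega(t\gamma)=\Delta_{x}(t)\omega(\gamma)\quad(t\in G(x)).
\]
Tonelli's theorem and the substitution $\gamma\mapsto t^{-1}\gamma$ give
\[
\int a\,Pb\,d\lambda^{x}
=\int b(\gamma)\,\omega(\gamma)\int a(t^{-1}\gamma)\Delta_{x}(t)^{-1}
\,d\beta^{x}(t)\,d\lambda^{x}(\gamma).
\]
By \eqref{eq:mod}, the right-hand side is $\int b\,Pa\,d\lambda^{x}$.
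\end{proof}

\subsection{Localization at a Stability Group}
\label{sec:res}

Amenability plays no part in this subsection.

\begin{lemma}\label{lem:lusin}
For each $\epsilon>0$ there is a compact set $C\subset\go$ with
$\mu(C)>1-\epsilon$ such that
\begin{enumerate}
\item nonempty relatively open subsets of $C$ have positive measure,
\item $Pf$ is continuous on $G|_{C}$ for every $f\in C_{c}(G)$, and
\item $\Delta$ is continuous and $V$ is strongly continuous on $G|_{C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the translation representation of $\mathbf{R}$ on
$L^{2}(\mathbf{R})$, and put
$W_{\gamma}=V_{\gamma}\oplus\tau_{\log\Delta(\gamma)}$. Since $\tau$ is a
homeomorphism onto its image, (3) amounts to strong continuity of $W$. For
$f\in C_{c}(G)$, set
\[
A_{x}(f)=\int f(\eta)W_{\eta}\,d\lambda^{x}(\eta).
\]
For fixed $x$, the ranges of these operators span a dense subspace: if
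$\zeta$ is orthogonal to all of them, then $W_{\eta}^{*}\zeta=0$ for
$\lambda^{x}$-almost every $\eta$, so $\zeta=0$. Also,
$\|A_{x}(f)\|\le\sup_{y}\lambda^{y}(|f|)$, and $C_{c}(G)$ is separable in the
norm on the right.

The map $x\mapsto\beta^{x}$ is Borel into the Radon measures on $G$, which
form a separable metrizable space in the vague topology. Apply Lusin's
theorem to this map and to the maps $x\mapsto A_{x}(f)\xi$, with $f$ and
$\xi$ in countable dense sets. We obtain a compact set $C$ with
$\mu(C)>1-\epsilon$ on which $\beta^{x}(f)$ is continuous and $A_{x}(f)$ is
strongly continuous, for every $f\in C_{c}(G)$. Replacing $C$ by the support
of $\mu|_{C}$ gives (1).

Let $\gamma_{n}\to\gamma$ in $G|_{C}$ and $f\in C_{c}(G)$. Choose
$g\in C_{c}(G)$ with $g(\eta)=f(\gamma\eta)$ for $\eta\in G^{s(\gamma)}$. The
functions $\eta\mapsto f(\gamma_{n}\eta)-g(\eta)$ on $G^{s(\gamma_{n})}$ are
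supported in one compact subset $L$ of $G$, and their supremum norms tend to
$0$ by continuity and compactness. The numbers $\beta^{s(\gamma_{n})}(L)$ and
$\lambda^{s(\gamma_{n})}(L)$ are bounded. Hence
\[
Pf(\gamma_{n})=\beta^{s(\gamma_{n})}(g)+o(1)\longrightarrow
\beta^{s(\gamma)}(g)=Pf(\gamma),
\]
which is (2). Likewise, in the strong topology,
\[
W_{\gamma_{n}}^{*}A_{r(\gamma_{n})}(f)=A_{s(\gamma_{n})}(g)+o(1)
\longrightarrow A_{s(\gamma)}(g)=W_{\gamma}^{*}A_{r(\gamma)}(f).
\]
Since $A_{r(\gamma_{n})}(f)\to A_{r(\gamma)}(f)$ strongly, we get
$W_{\gamma_{n}}^{*}\zeta\to W_{\gamma}^{*}\zeta$ for $\zeta$ in the range of
$A_{r(\gamma)}(f)$. Such vectors are total and the operators are unitary, so
$W_{\gamma_{n}}\to W_{\gamma}$ strongly.
\end{proof}

The next lemma takes the place of local cross sections.

\begin{lemma}\label{lem:ratio}
Let $C$ be as in Lemma~\ref{lem:lusin}, let $u\in C$, and let $U_{n}$ be
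compact neighborhoods of $u$ in $C$ that decrease to $\{u\}$. There are
constants $\kappa_{n}>0$ such that
\begin{equation}\label{eq:ratio}
\kappa_{n}\int_{G|_{U_{n}}}f\,d\nu\longrightarrow\int_{G(u)}f\,d\beta^{u}
\quad\text{for all $f\in C_{c}(G|_{C})$.}
\end{equation}
Moreover, $\Delta=\Delta_{u}$ on $G(u)$.
\end{lemma}

\begin{proof}
Let $\nu_{n}$ be the restriction of $\nu$ to $G|_{U_{n}}$. Choose $g\ge0$ in
$C_{c}(G)$ with $g>0$ on $C$, and put $e=g^{*}*g$. Then $e\ge0$ and $e(u)>0$,
so we can scale $g$ to get $\beta^{u}(e)=1$. If $R_{0}$ is the integrated
form on $L^{2}(\go,\mu)$ of the trivial homomorphism, then
\[
\nu_{n}(e\Delta^{-1/2})=(R_{0}(e)\one_{U_{n}}\mid\one_{U_{n}})
=\|R_{0}(g)\one_{U_{n}}\|^{2}.
\]
Since $\mu(U_{n})>0$, the set $\{\gamma:g(\gamma)>0,\ s(\gamma)\in U_{n}\}$
is not $\nu^{-1}$-null, and so it is not $\nu$-null. Therefore
$R_{0}(g)\one_{U_{n}}\ne0$, and we may define $\kappa_{n}=1/\nu_{n}(e)$.

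As $G|_{C}$ is closed, it suffices to prove \eqref{eq:ratio} for $f\ge0$ in
$C_{c}(G)$. Apply Lemma~\ref{lem:sym} to $f\one_{G|_{U_{n}}}$ and $e$, and
integrate against $\mu$. This gives
\[
\nu_{n}(f\,Pe)=\nu_{n}(e\,Pf).
\]
Let $L=\supp e\cup\supp f$. The compact sets $L\cap G|_{U_{n}}$ decrease to
$L\cap G(u)$, where $Pe=1$ and $Pf=\beta^{u}(f)$. By
Lemma~\ref{lem:lusin}(2), the suprema of $|Pe-1|$ and $|Pf-\beta^{u}(f)|$
over $L\cap G|_{U_{n}}$ tend to $0$. Thus
\[
\bigl(1+o(1)\bigr)\nu_{n}(f)=\bigl(\beta^{u}(f)+o(1)\bigr)\nu_{n}(e),
\]
which is \eqref{eq:ratio}.

Finally, if $f\in C_{c}(G|_{C})$, then
$f'(\gamma)=f(\gamma^{-1})\Delta(\gamma)^{-1}$ defines an element of
$C_{c}(G|_{C})$, and $\nu_{n}(f')=\nu_{n}(f)$ by the definition of $\Delta$.
Hence $\beta^{u}(f')=\beta^{u}(f)$. Comparison with \eqref{eq:mod} shows that
$\Delta=\Delta_{u}$ on $G(u)$.
\end{proof}

\begin{prop}\label{prop:lower}
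For $\mu$-almost every $u$, we have $\Delta=\Delta_{u}$ on $G(u)$ and
$K\subset\ker\pi_{u}$.
\end{prop}

\begin{proof}
Almost every $u$ belongs to some set $C$ as in Lemma~\ref{lem:lusin}, and
then Lemma~\ref{lem:ratio} applies. Define $T_{n}:\HH\to L^{2}(\go,\mu;\HH)$
by $T_{n}\xi=\kappa_{n}^{1/2}\one_{U_{n}}\xi$. For $f\in C_{c}(G)$,
Lemma~\ref{lem:lusin}(3) and Lemma~\ref{lem:ratio} give
\begin{align*}
(R(f)T_{n}\xi\mid T_{n}\zeta)
&=\kappa_{n}\int_{G|_{U_{n}}}f(\gamma)(V_{\gamma}\xi\mid\zeta)
\Delta(\gamma)^{-1/2}\,d\nu(\gamma)\\
&\longrightarrow\bigl(\rho_{u}(f|_{G(u)})\xi\mid\zeta\bigr).
\end{align*}
Let $F=\sum_{j}\psi_{j}\otimes\xi_{j}\in C_{c}(G_{u})\odot\HH$. Extend each
$\psi_{j}$ to an element of $C_{c}(G)$, and put
$h_{n}=\sum_{j}R(\psi_{j})T_{n}\xi_{j}$. The limit above, applied to the
functions $\psi_{k}^{*}*\psi_{j}$, shows that $\|h_{n}\|\to\|F\|_{u}$.
Replacing $\psi_{j}$ by $f*\psi_{j}$, we also get
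$\|R(f)h_{n}\|\to\|\pi_{u}(f)F\|_{u}$. Hence $\|\pi_{u}(f)\|\le\|R(f)\|$. By
continuity this holds on all of $\cs(G)$.
\end{proof}

\subsection{The Induced Ideal}
\label{sec:ind}

For a Borel function $c\ge0$ on $G$, put
\[
k_{c}(\eta)=\int c(\eta^{-1}\gamma)\,Pc(\gamma)\,d\lambda^{r(\eta)}(\gamma).
\]
The following estimate shows that, when $G$ is amenable, these functions can
be made close to $1$.

\begin{lemma}\label{lem:k}
Let $\varphi\in C_{c}(G)$ and $p=\varphi*\varphi^{*}$. There is a Borel
function $c\ge0$ with
\[
|p(\eta)|\le k_{c}(\eta)\le\sqrt{p(r(\eta))\,p(s(\eta))}
\quad\text{for all $\eta\in G$.}
\]
\end{lemma}

\begin{proof}
Let $a=|\varphi|^{2}$. Then $Pa$ is finite, and it is positive wherever $a$
is. With the convention $0/0=0$, put $c=a/\sqrt{Pa}$, so that $Pc=\sqrt{Pa}$.
Fix $\eta$, and let $b(\gamma)=a(\eta^{-1}\gamma)$ on $G^{r(\eta)}$. All
integrals below are against $\lambda^{r(\eta)}$. By Lemma~\ref{lem:sym},
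\[
k_{c}(\eta)=\int\frac{b}{\sqrt{Pb}}\,\sqrt{Pa}
=\int\frac{a}{\sqrt{Pa}}\,\sqrt{Pb}.
\]
The product of these two integrands is $ab$, so the Cauchy-Schwarz inequality
gives $|p(\eta)|\le\int\sqrt{ab}\le k_{c}(\eta)$. The same inequality and
Lemma~\ref{lem:sym} also give
\[
k_{c}(\eta)^{2}\le\int b\cdot\int\frac{b}{Pb}\,Pa
=\int b\cdot\int a\,P\Bigl(\frac{b}{Pb}\Bigr)
\le\int b\cdot\int a.
\]
The last product is $p(s(\eta))\,p(r(\eta))$.
\end{proof}

From now on we assume that $G$ is amenable.

\begin{prop}\label{prop:upper}
If $z\in\cs(G)$ and $\pi_{u}(z)=0$ for $\mu$-almost every $u$, then $z\in K$.
\end{prop}

\begin{proof}
Let $f\in C_{c}(G)$ and $M=\|z-f\|$. For almost every $u$ we have
$\|\pi_{u}(f)\|\le M$, and so
\begin{equation}\label{eq:M}
|(f*F\mid F)_{u}|\le M\,(F\mid F)_{u}
\end{equation}
for $F\in C_{c}(G_{u})\odot\HH$. This remains true for every compactly
supported $F$ in $L^{2}(G_{u},\lambda_{u};\HH)$. Indeed, for functions
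supported in a fixed compact set $L$, only $t\in L^{-1}L$ contributes to
\eqref{eq:ip}. By right invariance of $\lambda_{u}$, that integral converges
absolutely and is continuous for the $L^{2}$-norm on such functions.
Convolution by $f$ is $L^{2}$-bounded and moves their supports into
$(\supp f)L$. So \eqref{eq:M}, and the Hermitian symmetry of \eqref{eq:ip},
extend by approximation.

Fix a Borel function $h\in L^{2}(\go,\mu;\HH)$ and put
\[
\theta(\eta)=f(\eta)\bigl(V_{\eta}h(s(\eta))\mid h(r(\eta))\bigr)
\Delta(\eta)^{-1/2}.
\]
Then $\theta\in L^{1}(\nu)$ and $\int\theta\,d\nu=(R(f)h\mid h)$. We claim
that
\begin{equation}\label{eq:claim}
\Bigl|\int k_{c}\,\theta\,d\nu\Bigr|\le MB\|h\|^{2}
\quad\text{for every Borel $c\ge0$ with $k_{c}\le B$.}
\end{equation}
If $c_{n}\nearrow c$, then $k_{c_{n}}\nearrow k_{c}$. So by dominated
convergence we may assume that $c$ is bounded and compactly supported. Let
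\[
F(\gamma)=c(\gamma)\Delta(\gamma)^{1/2}V_{\gamma}^{*}h(r(\gamma)).
\]
Then $\int\|F\|^{2}\,d\nu^{-1}=\int c^{2}\|h\circ r\|^{2}\,d\nu<\infty$, so
\eqref{eq:M} applies to $F|_{G_{u}}$ for almost every $u$. By
Proposition~\ref{prop:lower}, for almost every $u$ we also have
\[
\Delta_{u}(t)^{-1/2}V_{t}F(\gamma t)
=c(\gamma t)\Delta(\gamma)^{1/2}V_{\gamma}^{*}h(r(\gamma))
\qquad(\gamma\in G_{u},\ t\in G(u)).
\]
Substitute this in \eqref{eq:ip} and take complex conjugates. For compactly
supported $E\in L^{2}(G_{u},\lambda_{u};\HH)$, the result is
\[
(E\mid F)_{u}=\int Pc(\gamma)\Delta(\gamma)^{1/2}
\bigl(V_{\gamma}E(\gamma)\mid h(r(\gamma))\bigr)\,d\lambda_{u}(\gamma).
\]
We take $E=F$ and $E=f*F$. Since $V$ and $\Delta$ are homomorphisms,
\[
\bigl(V_{\gamma}(f*F)(\gamma)\mid h(r(\gamma))\bigr)
=\Delta(\gamma)^{1/2}\int c(\eta^{-1}\gamma)\,\theta(\eta)
\,d\lambda^{r(\gamma)}(\eta).
\]
Now integrate over $u$ and use $\Delta\,d\nu^{-1}=d\nu$. Fubini's theorem
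applies because $k_{c}|\theta|\in L^{1}(\nu)$, and it gives
\begin{align*}
\int(f*F\mid F)_{u}\,d\mu(u)&=\int k_{c}\,\theta\,d\nu,\\
\int(F\mid F)_{u}\,d\mu(u)&=\int_{\go}k_{c}(x)\|h(x)\|^{2}\,d\mu(x)
\le B\|h\|^{2}.
\end{align*}
Thus \eqref{eq:claim} follows from \eqref{eq:M}.

Apply Lemma~\ref{lem:k} to the net in \eqref{eq:amen}. We get functions
$c_{i}$ with $k_{c_{i}}\le B$ and $k_{c_{i}}\to1$ uniformly on $\supp f$.
Then \eqref{eq:claim} yields
\[
|(R(f)h\mid h)|\le B\,\|z-f\|\,\|h\|^{2}.
\]
Letting $f\to z$, we see that $(R(z)h\mid h)=0$ for all $h$. Hence $R(z)=0$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $I$ be an ideal of $\cs(G)$ with $I\not\subset K$. Then $\rho_{u}(I_{u})$
acts nondegenerately on $\HH$ for $\mu$-almost every $u$.
\end{lemma}

\begin{proof}
Let $N_{u}=\{\xi\in\HH:\rho_{u}(I_{u})\xi=0\}$. By \eqref{eq:ind},
\begin{equation}\label{eq:N}
\xi\in N_{u}\iff\pi_{u}(I)(\varphi\otimes\xi)=0
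\ \text{ for all $\varphi\in C_{c}(G_{u})$.}
\end{equation}
Suppose that $\eta\in G$ has source $u$ and range $v$. The formula
$SF(\gamma)=V_{\eta}F(\gamma\eta)$ defines a bijection of
$C_{c}(G_{u})\odot\HH$ onto $C_{c}(G_{v})\odot\HH$ that commutes with left
convolution. Changing variables in \eqref{eq:ip} to $\gamma\eta$ and
$\eta^{-1}t\eta$ gives $(SF\mid SE)_{v}=\omega(\eta)^{-1}(F\mid E)_{u}$, with
$\omega$ as in the proof of Lemma~\ref{lem:sym}. So a multiple of $S$ extends
to a unitary intertwining $\pi_{u}$ and $\pi_{v}$. Since
$S(\varphi\otimes\xi)=\varphi(\,\cdot\,\eta)\otimes V_{\eta}\xi$, it follows
from \eqref{eq:N} that $V_{\eta}N_{u}=N_{v}$.

The space $N_{u}^{\perp}$ is the closed span of the vectors
$\rho_{u}(\langle\psi,z\varphi\rangle_{u})\xi$. Here $z$ and $\xi$ may be
taken from countable dense subsets of $I$ and $\HH$, and $\varphi$ and $\psi$
from a countable subset of $C_{c}(G)$ that is dense in the inductive limit
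topology. Each such vector is a $\mu$-measurable function of $u$. Indeed, for
$z\in C_{c}(G)$ it agrees almost everywhere with
$\int(\psi^{*}*z*\varphi)(t)V_{t}\xi\,\Delta(t)^{-1/2}\,d\beta^{u}(t)$, and
any $z\in\cs(G)$ is a norm limit of a sequence in $C_{c}(G)$.

Consequently the projections onto the spaces $N_{u}$ form a measurable field,
and they define a projection $Q$ on $L^{2}(\go,\mu;\HH)$. Because
$V_{\eta}N_{s(\eta)}=N_{r(\eta)}$, formula \eqref{eq:int} shows that $Q$
commutes with $R$. Thus $Q$ is $0$ or $1$. If $Q=1$, then $\pi_{u}(I)=0$
almost everywhere by \eqref{eq:N}, and Proposition~\ref{prop:upper} gives
$I\subset K$, contrary to hypothesis. So $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I^{(1)},I^{(2)},\dots$ be the ideals corresponding to a countable base
of open neighborhoods of $K$ in $\Prim\cs(G)$. None of them is contained in
$K$, and any ideal that is not contained in $K$ contains one of them. By
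Proposition~\ref{prop:lower} and Lemma~\ref{lem:nondeg}, we can fix a single
$u\in\go$ such that $K\subset\ker\pi_{u}$ and every $\rho_{u}(I^{(n)}_{u})$
acts nondegenerately.

Each $\rho_{u}(I^{(n)}_{u})$ is then an essential ideal in the nonzero
\cs-algebra $D=\rho_{u}(\cs(G(u)))$, so it corresponds to a dense open subset
of $\Prim D$. By Baire's theorem these subsets have a common point. Its
preimage under $\rho_{u}$ is a primitive ideal $J$ of $\cs(G(u))$ such that
\[
\ker\rho_{u}\subset J\quad\text{and}\quad I^{(n)}_{u}\not\subset J
\ \text{ for all $n$.}
\]
The first property gives $K\subset\ker\pi_{u}\subset\indgug J$. By
\eqref{eq:adj}, the second says that $\indgug J$ contains no $I^{(n)}$, so
$\indgug J\subset K$. Therefore $K=\indgug J$.
\end{proof}

\begin{remark}
Amenability was used only at the end of the proof of
Proposition~\ref{prop:upper}. All that is needed there is a net of Borel
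functions $c_{i}\ge0$ for which the $k_{c_{i}}$ are uniformly bounded and
tend to $1$ weak-$*$ in $L^{\infty}(G,\nu)$. By Lemma~\ref{lem:sym},
$k_{c}(\eta)=\int Pc(\eta^{-1}\gamma)\,c(\gamma)\,d\lambda^{r(\eta)}(\gamma)$,
which depends only on $(r(\eta),s(\eta))$. So the requirement is an
amenability condition on the orbit equivalence relation; compare
\cite[Remark~2.2]{IW}.
\end{remark}

\end{document}
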